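\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ha}{\widehat a}
\newcommand{\hb}{\widehat b}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\ONE}{\mathbbm{1}}
\newcommand{\tONE}{\tilde{\mathbbm{1}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[A short proof of the Jacobi needlet characterization]
{A short proof of the needlet characterization of Triebel-Lizorkin and Besov spaces with Jacobi weights}
\author{Claude}
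\date{Autonomous unpublished manuscript}

\begin{abstract}
Kyriazis, Petrushev and Xu characterized the Jacobi-weighted Triebel-Lizorkin and Besov
spaces on $[-1,1]$ by needlet coefficients. We give a short proof of their theorem, for all
indices and both scales of spaces. It rests on one maximal inequality, deduced from
Bernstein's inequality, and one energy estimate. The localization of the needlets is proved
along the way. Lipschitz estimates for kernels, lower bounds for needlets and heat kernel
bounds are not needed.
\end{abstract}

\maketitle

\section{Introduction}

On $\R^n$, the Triebel-Lizorkin and Besov norms of a distribution can be read off from its
coefficients in the $\varphi$-transform of Frazier and Jawerth \cite{FJ1,FJ2}.
Kyriazis, Petrushev and Xu \cite{KPX} established the counterpart of this fact on $[-1,1]$
with the measure
\[
d\mu(x):=w(x)\,dx,\qquad w(x):=(1-x)^\alpha(1+x)^\beta,\qquad \alpha,\beta>-1/2 .
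\]
The purpose of this note is to simplify the proof.

Let $\PP_k$, $k\ge0$, be the Jacobi polynomials, orthonormal in $L^2(\mu)$.
We call $\ha\in C^\infty[0,\infty)$ a \emph{cutoff} if $\supp\ha\subset[1/2,2]$ and $\ha$ has
no zeros in $[3/5,5/3]$. Its kernels are
\begin{equation}\label{kernels}
\Phi_0(x,y):=\PP_0(x)\PP_0(y),\qquad
\Phi_j(x,y):=\sum_{k}\ha\Big(\frac{k}{2^{j-1}}\Big)\PP_k(x)\PP_k(y),\quad j\ge1 .
\end{equation}
The space $F^{sq}_p$ is defined by the Littlewood-Paley expression built from these kernels.
The needlets $\varphi_\xi,\psi_\xi$ arise by fixing one variable of such kernels at a knot
$\xi\in\cX_j$ of a Gaussian quadrature. The main result of \cite{KPX} says that analysis and
synthesis by needlets are bounded between $F^{sq}_p$ and a sequence space $f^{sq}_p$, and that
\begin{equation}\label{main}
\|f\|_{F^{sq}_p}\sim\|\{\ip{f,\varphi_\xi}\}\|_{f^{sq}_p}\sim
\Big\|\Big(\sum_{j\ge0}2^{sjq}\sum_{\xi\in\cX_j}|\ip{f,\varphi_\xi}\psi_\xi|^q\Big)^{1/q}\Big\|_p .
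\end{equation}
There are parallel results for a second scale of $F$-spaces and for two scales of Besov spaces.

The proof in \cite{KPX} starts from the localization of the kernels, which Petrushev and Xu
\cite{PX} derived from a product formula for Jacobi polynomials. It then requires a Lipschitz
estimate for the kernels, a comparison of the maxima and minima of a polynomial on two
partitions, and a lower bound for the needlets. The last of these uses the Bessel asymptotics of
Jacobi polynomials and of their zeros. The later treatments of the ball \cite{KPX2} and the cube
\cite{IPX} follow the same plan. A second approach, which covers general Dirichlet spaces, is due
to Coulhon, Kerkyacharian and Petrushev \cite{CKP,KP}. It starts from Gaussian bounds and
H\"older continuity of the heat kernel, obtained in the Jacobi case from a Poincar\'e inequality,
and it too develops lower bounds for kernels.

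Our proof comes from three observations.
\begin{enumerate}
\item The value of Peetre's maximal function of a polynomial at a given point is comparable to
the uniform norm of a single trigonometric polynomial. So Bernstein's inequality gives the
maximal estimate at once, before any Jacobi kernel is considered (Lemma~\ref{lem:peetre}).
This replaces the Lipschitz estimate and the comparison of partitions.
\item The same lemma turns weighted $L^2$ bounds into pointwise bounds. Localization then follows
from one energy inequality, without a product formula or a heat kernel (Theorem~\ref{thm:loc}).
\item The second equivalence in \eqref{main} needs only \emph{upper} bounds for the needlets. One
bounds the middle quantity by the geometric mean of itself and the last one. The lower bound of
\cite{KPX}, which has its own interest, is neither used nor reproved.
\end{enumerate}

The underlying ideas have a history. The maximal function is Peetre's \cite{Pee}, and inequalities
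for it with doubling weights were proved by Dai \cite{Dai}. Multiplication by a peaked polynomial
is a standard device in the theory of doubling weights; see \cite{MT1}. Localization through the
wave equation goes back to Cheeger, Gromov and Taylor \cite{CGT}, and is used in settings like
ours in \cite{FM,KP}. Absorption arguments are familiar in Littlewood-Paley theory; see
\cite{Ry}. What we add is the order of the steps in (1) and (2), and the use of absorption in (3).
We quote only classical results: the inequalities of Bernstein, Markov and Fefferman-Stein, and the
textbook facts on Jacobi polynomials and Gaussian quadrature stated in \S\ref{sec:prelim}.

Section~\ref{sec:prelim} collects the tools, and \S\ref{sec:needlets} recalls the needlets.
The main theorem is proved in \S\ref{sec:F}, and the other three scales are treated in
\S\ref{sec:other}. The proofs of Lemma~\ref{lem:peetre} and Theorem~\ref{thm:loc} form the
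appendix, \S\ref{sec:app}.

We write $\|\cdot\|_p$ for the quasi-norm of $L^p(\mu)$, $\Pi_n$ for the polynomials of degree at
most $n$, and $\tONE_E:=\mu(E)^{-1/2}\ONE_E$. An $\ell^q$ sum with $q=\infty$ means a supremum.
The constants $c,c_0,\dots$ and those implicit in $\sim$ may depend on $\alpha,\beta$, the cutoffs
and the fixed exponents. They never depend on the level $j$ or on the points, functions and
sequences involved.

\section{Preliminaries}\label{sec:prelim}

\subsection{The measure}
Let $d(x,y):=|\arccos x-\arccos y|$, and let $B(x,r)$ be the closed $d$-ball in $[-1,1]$.
In the variable $\theta=\arccos x$ the measure $\mu$ has density
\[
\varrho(\theta):=w(\cos\theta)\sin\theta\sim\theta^{2\alpha+1}(\pi-\theta)^{2\beta+1}.
\]
Integration gives
\begin{equation}\label{ball}
\mu(B(\cos\theta,r))\sim r(\theta+r)^{2\alpha+1}(\pi-\theta+r)^{2\beta+1},\qquad 0<r\le\pi .
\end{equation}
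Hence, with $\kappa:=2\alpha+2\beta+3$,
\begin{equation}\label{doubling}
\mu(B(x,Kr))\le cK^\kappa\mu(B(x,r)),\qquad K\ge1,\ r>0 .
\end{equation}
Put $D_j(x,y):=1+2^jd(x,y)$ and $V_j(x):=\mu(B(x,2^{-j}))$. Then
$c2^{-j\kappa}\le V_j(x)\le c$, and
\begin{equation}\label{DV}
D_j(x,y)\le D_j(x,z)D_j(z,y),\qquad V_j(x)\le cD_j(x,y)^\kappa V_j(y).
\end{equation}

\subsection{Gaussian quadrature}
Let $N=2^{j+1}$ and let $\cX_j$ be the set of zeros $\xi_\nu=\cos\theta_\nu$,
$1\le\nu\le N$, of $\PP_N$. Order them so that
$0=:\theta_0<\theta_1<\dots<\theta_N<\theta_{N+1}:=\pi$, and set $\xi_0:=1$, $\xi_{N+1}:=-1$.
Gauss's formula and the separation theorem \cite[\S3.4, \S3.41]{Sz} state that
\begin{equation}\label{gauss}
\int g\,d\mu=\sum_{\xi\in\cX_j}\cc_\xi\, g(\xi)\quad(g\in\Pi_{2N-1}),\qquad
0<\cc_{\xi_\nu}\le\mu([\xi_{\nu+1},\xi_{\nu-1}]).
\end{equation}
The zeros are evenly spaced: $\theta_{\nu+1}-\theta_\nu\sim2^{-j}$ for $0\le\nu\le N$
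(see \cite{N} or \cite{MT2}).

Cut $[-1,1]$ at the midpoints between consecutive zeros, assigning each cut point to one side.
This gives a partition into intervals $I_\xi\ni\xi$, $\xi\in\cX_j$. Between consecutive zeros
$\sin\theta$ changes by a bounded factor, so
\begin{equation}\label{cells}
B(\xi,c_12^{-j})\subset I_\xi\subset B(\xi,c_22^{-j}),\qquad
\mu(I_\xi)\sim V_j(\xi),\qquad \cc_\xi\le c\mu(I_\xi).
\end{equation}
Splitting the integral over these intervals and using the spacing, we get
\begin{equation}\label{sum}
\int\frac{d\mu(y)}{V_j(y)D_j(x,y)^{2}}\sim\sum_{\xi\in\cX_j}D_j(x,\xi)^{-2}\le c .
\end{equation}

\subsection{Maximal inequalities}
For $t>0$ let $\cM_tg(x):=\sup_{I\ni x}\big(\mu(I)^{-1}\int_I|g|^td\mu\big)^{1/t}$, where $I$
runs over intervals. If $0<p<\infty$, $0<q\le\infty$ and $t<\min\{p,q\}$, then
\begin{equation}\label{FS}
\Big\|\Big(\sum_j(\cM_tg_j)^q\Big)^{1/q}\Big\|_p\le c\Big\|\Big(\sum_j|g_j|^q\Big)^{1/q}\Big\|_p .
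\end{equation}
This is the Fefferman-Stein inequality on the line \cite{FS}, applied to $|g_j|^t$ after the
change of variable $x\mapsto\mu([-1,x])$.

We say that $g_j$ is \emph{of level $j$} if either $g_j\in\Pi_{2^j}$ or $g_j$ is constant on each
$I_\xi$, $\xi\in\cX_j$. Given an integer $\sigma\ge1$, its Peetre maximal function is
\[
g_j^*(x):=\sup_{y\in[-1,1]}|g_j(y)|\,D_j(x,y)^{-\sigma}.
\]

\begin{lemma}\label{lem:peetre}
Let $t>0$, let $g_j$ be of level $j$, and let $x\in[-1,1]$. There is a ball $B=B(x,r)$ with
$r\ge2^{-j}$ such that
\begin{equation}\label{peetre}
g_j^*(x)^t\le\frac{c}{\mu(B)}\int_B|g_j(y)|^tD_j(x,y)^{\kappa-\sigma t}\,d\mu(y).
\end{equation}
In particular, $g_j^*\le c\cM_tg_j$ if $\sigma t\ge\kappa$.
\end{lemma}

\subsection{Localized kernels}
The following estimate is due to Petrushev and Xu \cite{PX}. In the appendix we prove
Lemma~\ref{lem:peetre} and then deduce the estimate from it.

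\begin{theorem}\label{thm:loc}
The kernels of any cutoff satisfy, for every $m>0$,
\begin{equation}\label{loc}
|\Phi_j(x,y)|\le c\,V_j(y)^{-1}D_j(x,y)^{-m},\qquad x,y\in[-1,1],\ j\ge0 .
\end{equation}
\end{theorem}

\subsection{Distributions}\label{sec:distr}
Let $\cD:=C^\infty[-1,1]$ with its usual topology, and let $\cD'$ be its dual. Functions act on
$\cD$ by integration against $\mu$. For $f\in\cD'$ we put $\ip{f,\phi}:=f(\overline\phi)$ and
$\Phi_j*f(x):=f(\Phi_j(x,\cdot))$.

The operator $\cL\phi:=-w^{-1}((1-x^2)w\phi')'$ has polynomial coefficients and is symmetric on
$\cD$. By \cite[\S4.2]{Sz},
\begin{equation}\label{ode}
\cL\PP_k=\lambda_k^2\PP_k,\qquad\lambda_k:=\sqrt{k(k+\alpha+\beta+1)} .
\end{equation}
Therefore
\begin{equation}\label{decay}
|\ip{\PP_k,\phi}|\le\lambda_k^{-2m}\|\cL^m\phi\|_2,\qquad\phi\in\cD,\quad k,m=1,2,\dots
\end{equation}
The norms $\|\PP_k\|_\infty$ grow at most polynomially in $k$ \cite[\S7.32]{Sz}. By Markov's
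inequality, so do the uniform norms of the derivatives of any fixed order. Thus the Jacobi series
of every $\phi\in\cD$ converges to $\phi$ in $\cD$. It follows that $f\in\cD'$ is determined by its
coefficients $\ip{f,\PP_k}$, and these grow at most polynomially.

\section{Needlets}\label{sec:needlets}

We recall the construction in \cite{KPX}. Fix cutoffs $\ha,\hb$ such that
\begin{equation}\label{dual}
\overline{\ha(t)}\,\hb(t)+\overline{\ha(2t)}\,\hb(2t)=1,\qquad 1/2\le t\le1 .
\end{equation}
Every cutoff $\ha$ has such a partner, for instance
$\hb(t)=\ha(t)/\sum_{\nu\in\mathbb Z}|\ha(2^\nu t)|^2$.
Let $\Phi_j$ and $\Psi_j$ be the kernels of $\ha$ and $\hb$. The needlets are
\[
\varphi_\xi:=\cc_\xi^{1/2}\Phi_j(\cdot,\xi),\qquad
\psi_\xi:=\cc_\xi^{1/2}\Psi_j(\cdot,\xi),\qquad\xi\in\cX_j .
\]
They are indexed by the disjoint union $\cX$ of the sets $\cX_j$. The analysis and synthesis
operators are
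\[
S_\varphi f:=\{\ip{f,\varphi_\xi}\}_{\xi\in\cX},\qquad
T_\psi h:=\sum_{\xi\in\cX}h_\xi\psi_\xi .
\]
Call a sequence $h$ \emph{tempered} if there are $C,K$ such that $|h_\xi|\le C2^{Kj}$ for all $j$
and all $\xi\in\cX_j$.

\begin{proposition}\label{prop:rep}
If $h$ is tempered, the series $T_\psi h$ converges unconditionally in $\cD'$.
If $f\in\cD'$, then $S_\varphi f$ is tempered and $T_\psi S_\varphi f=f$.
\end{proposition}

\begin{proof}
A needlet of level $j\ge1$ is a combination of the $\PP_k$ with $2^{j-2}<k<2^j$, whose
coefficients are bounded by a power of $2^j$. So $S_\varphi f$ is tempered. Also, \eqref{decay}
bounds $\sum_\xi|h_\xi\ip{\psi_\xi,\phi}|$ by a continuous seminorm of $\phi$ when $h$ is tempered.
Next,
\begin{equation}\label{coef}
\ip{f,\varphi_\xi}=\cc_\xi^{1/2}\,(\overline\Phi_j*f)(\xi),\qquad\xi\in\cX_j,
\end{equation}
and \eqref{gauss} gives
$\sum_{\xi\in\cX_j}\ip{f,\varphi_\xi}\psi_\xi=\Psi_j*(\overline\Phi_j*f)$.
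By \eqref{dual}, the sum of these polynomials over $j$ has the same Jacobi coefficients as $f$.
\end{proof}

\section{First scale of weighted Triebel-Lizorkin spaces}\label{sec:F}

\begin{definition}
Let $s\in\R$, $0<p<\infty$ and $0<q\le\infty$. For a sequence of functions put
\[
\|(g_j)\|_Y:=\Big\|\Big(\sum_{j\ge0}(2^{sj}|g_j|)^q\Big)^{1/q}\Big\|_p .
\]
The space $F^{sq}_p$ consists of the $f\in\cD'$ with
$\|f\|_{F^{sq}_p}:=\|(\Phi_j*f)\|_Y<\infty$, where $\Phi_j$ are the kernels of a cutoff.
The space $f^{sq}_p$ consists of the sequences $h=\{h_\xi\}_{\xi\in\cX}$ with
\[
\|h\|_{f^{sq}_p}:=\|(H_j)\|_Y<\infty,\qquad\text{where}\quad
H_j:=\sum_{\xi\in\cX_j}|h_\xi|\tONE_{I_\xi}.
\]
\end{definition}

Every $h\in f^{sq}_p$ is tempered, because
$2^{sj}\mu(I_\xi)^{1/p-1/2}|h_\xi|\le\|h\|_{f^{sq}_p}$. So $T_\psi h$ is well defined.
We can now state the main theorem, which is \cite[Theorem~4.5]{KPX}.

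\begin{theorem}\label{thm:F}
Let $s\in\R$, $0<p<\infty$ and $0<q\le\infty$. Up to equivalence of quasi-norms, $F^{sq}_p$ does
not depend on the cutoff. The operators $S_\varphi:F^{sq}_p\to f^{sq}_p$ and
$T_\psi:f^{sq}_p\to F^{sq}_p$ are bounded, and $T_\psi S_\varphi$ is the identity.
The equivalences \eqref{main} hold for every $f\in\cD'$; in particular, if one of the three
quantities is finite, then all are.
\end{theorem}

Fix $0<t<\min\{p,q\}$ and an integer $\sigma\ge\kappa/t$. Lemma~\ref{lem:peetre} and \eqref{FS} give
\begin{equation}\label{star}
\|(g_j^*)\|_Y\le c\|(g_j)\|_Y\qquad\text{whenever each $g_j$ is of level $j$.}
\end{equation}
With a sequence $h$ we associate, besides $H_j$, the functions
\[
Q_j:=\sum_{\xi\in\cX_j}h_\xi\psi_\xi,\qquad
G_j:=\Big(\sum_{\xi\in\cX_j}|h_\xi\psi_\xi|^q\Big)^{1/q}.
\]
Both $H_j$ and $Q_j$ are of level $j$, as is $\Phi_j*f$. When $h=S_\varphi f$, the last quantity in
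\eqref{main} equals $\|(G_j)\|_Y$.

\begin{lemma}\label{lem:point}
Let $h$ be tempered.

{\rm(a)} For every $m>0$ and $\xi\in\cX_j$ we have
$|h_\xi\psi_\xi(x)|\le cD_j(x,\xi)^{-m}H_j^*(x)$. Consequently,
\begin{equation}\label{QG}
|Q_j|\le cH_j^*,\qquad G_j\le cH_j^*,\qquad |Q_j|^2\le c\,G_jH_j^* .
\end{equation}

{\rm(b)} If $\widetilde\Phi_j$ are the kernels of any cutoff, then
$|\widetilde\Phi_j*T_\psi h|\le c\sum_{|\nu-j|\le1}Q_\nu^*$.

{\rm(c)} If $h=S_\varphi f$, then $H_j\le c(\overline\Phi_j*f)^*$.
\end{lemma}

\begin{proof}
(a) By \eqref{loc} and \eqref{cells},
\[
|h_\xi\psi_\xi(x)|\le cH_j(\xi)D_j(x,\xi)^{-m-\sigma}\le cD_j(x,\xi)^{-m}H_j^*(x).
\]
For large $m$, \eqref{sum} now gives the first two bounds in \eqref{QG}. Each $|h_\xi\psi_\xi|$ is
at most $G_j$, so the case $m=4$ gives the third:
\[
|Q_j|\le G_j^{1/2}\sum_{\xi\in\cX_j}|h_\xi\psi_\xi|^{1/2}\le c\,(G_jH_j^*)^{1/2}.
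\]

(b) We have $T_\psi h=\sum_\nu Q_\nu$, and $\widetilde\Phi_j*Q_\nu=0$ for $|\nu-j|\ge2$ by
orthogonality. If $|\nu-j|\le1$, then $|Q_\nu(y)|\le cD_j(x,y)^\sigma Q_\nu^*(x)$. Hence
$|\widetilde\Phi_j*Q_\nu(x)|\le cQ_\nu^*(x)$, by \eqref{loc} with $m=\sigma+2$ and \eqref{sum}.

(c) For $x\in I_\xi$, \eqref{coef} and \eqref{cells} give
$H_j(x)\le c|(\overline\Phi_j*f)(\xi)|$ and $D_j(x,\xi)\le c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Let $\widetilde\Phi_j$ be the kernels of an arbitrary cutoff. For tempered $h$, parts (b) and (a)
of Lemma~\ref{lem:point}, each followed by \eqref{star}, give
\begin{equation}\label{T}
\|(\widetilde\Phi_j*T_\psi h)\|_Y\le c\|(Q_j)\|_Y\le c\|h\|_{f^{sq}_p}.
\end{equation}
Let $f\in\cD'$ and $h=S_\varphi f$, so that $f=T_\psi h$. Then \eqref{T}, part (c) and
\eqref{star} give
\[
\|(\widetilde\Phi_j*f)\|_Y\le c\|S_\varphi f\|_{f^{sq}_p}\le c\|(\overline\Phi_j*f)\|_Y .
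\]
Every cutoff is the conjugate of the first member of some pair satisfying \eqref{dual}. So the
kernels at the two ends can come from any two cutoffs, and all cutoffs define equivalent
quasi-norms. The two displays now show that $T_\psi$ and $S_\varphi$ are bounded, and they give the
first equivalence in \eqref{main}.

It remains to compare $\Gamma:=\|(G_j)\|_Y$ with $\|h\|_{f^{sq}_p}$ for $h=S_\varphi f$.
By \eqref{QG} and \eqref{star}, $\Gamma\le c\|h\|_{f^{sq}_p}$. For the converse assume
$\Gamma<\infty$. We do not yet know that $\|h\|_{f^{sq}_p}$ is finite, so we truncate and put
$A_J:=\|(H_j)_{j\le J}\|_Y$. Parts (c) and (b), with \eqref{star}, give
\[
A_J\le c\|(\overline\Phi_j*f)_{j\le J}\|_Y\le c\|(Q_j)_{j\le J+1}\|_Y .
\]
By the third bound in \eqref{QG}, the Cauchy-Schwarz inequality and \eqref{star},
\[
\|(Q_j)_{j\le J+1}\|_Y^2\le c\,\|(G_j)\|_Y\,\|(H_j^*)_{j\le J+1}\|_Y\le c\,\Gamma A_{J+1}.
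\]
Thus $A_J^2\le c_0\Gamma A_{J+1}$, with $c_0$ independent of $J$ and $f$. Iterating,
\[
A_J\le(c_0\Gamma)^{1-2^{-k}}(A_{J+k})^{2^{-k}},\qquad k\ge1 .
\]
Since $h$ is tempered, $A_{J+k}$ grows at most exponentially in $k$. Letting $k\to\infty$ we get
$A_J\le c_0\Gamma$. Letting $J\to\infty$ we get $\|h\|_{f^{sq}_p}\le c_0\Gamma$.
\end{proof}

\section{Second scale of Triebel-Lizorkin spaces and Besov spaces}\label{sec:other}

Let $\W(n;x):=(1-x+n^{-2})^{\alpha+1/2}(1+x+n^{-2})^{\beta+1/2}$. By \eqref{ball},
$2^{-j}\W(2^j;x)\sim V_j(x)$. For $s\in\R$ and $\xi\in\cX_j$, the two scales of \cite{KPX}
correspond to the weights
\begin{align*}
&\text{first scale:}&&\omega_j(x):=2^{sj},&&\omega_\xi:=2^{sj};\\
&\text{second scale:}&&\omega_j(x):=2^{sj}\W(2^j;x)^{-s},&&\omega_\xi:=\mu(I_\xi)^{-s}.
\end{align*}

\begin{definition}
Fix one of the two scales and let $0<p,q\le\infty$. The spaces $\mathsf F,\mathsf B\subset\cD'$ and
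the sequence spaces $\mathsf f,\mathsf b$ are defined by the finiteness of
\begin{align*}
\|f\|_{\mathsf F}&:=\Big\|\Big(\sum_j|\omega_j\,\Phi_j*f|^q\Big)^{1/q}\Big\|_p,&
\|h\|_{\mathsf f}&:=\Big\|\Big(\sum_{\xi\in\cX}|\omega_\xi h_\xi\tONE_{I_\xi}|^q\Big)^{1/q}\Big\|_p,\\
\|f\|_{\mathsf B}&:=\Big(\sum_j\|\omega_j\,\Phi_j*f\|_p^q\Big)^{1/q},&
\|h\|_{\mathsf b}&:=\Big(\sum_j\Big[\sum_{\xi\in\cX_j}\|\omega_\xi h_\xi\tONE_{I_\xi}\|_p^p\Big]^{q/p}\Big)^{1/q}.
\end{align*}
For $\mathsf F$ and $\mathsf f$ we require $p<\infty$.
\end{definition}

The next statement contains Theorems 5.3, 6.5 and 7.4 of \cite{KPX}.

\begin{theorem}\label{thm:other}
For either scale, the conclusions of Theorem~\ref{thm:F} hold for the pairs
$(\mathsf F,\mathsf f)$ and $(\mathsf B,\mathsf b)$, with \eqref{main} replaced by
\begin{align*}
\|f\|_{\mathsf F}&\sim\|S_\varphi f\|_{\mathsf f}\sim
\Big\|\Big(\sum_{\xi\in\cX}|\omega_\xi\ip{f,\varphi_\xi}\psi_\xi|^q\Big)^{1/q}\Big\|_p,\\
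\|f\|_{\mathsf B}&\sim\|S_\varphi f\|_{\mathsf b}\sim
\Big(\sum_j\Big[\sum_{\xi\in\cX_j}\|\omega_\xi\ip{f,\varphi_\xi}\psi_\xi\|_p^p\Big]^{q/p}\Big)^{1/q}.
\end{align*}
\end{theorem}

\begin{proof}
Let $\gamma:=\kappa|s|$. By \eqref{DV} and \eqref{cells},
\begin{equation}\label{omega}
\omega_j(x)\le cD_j(x,y)^\gamma\omega_j(y),\qquad\omega_{j+1}\sim\omega_j,\qquad
\omega_j\sim\omega_\xi\ \text{ on }I_\xi .
\end{equation}
For $\mathsf F$, let $r:=q$ and let $\|(g_j)\|_Y$ be the $L^p(\ell^q)$ quasi-norm of
$(\omega_jg_j)$. For $\mathsf B$, let $r:=p$ and take the $\ell^q(L^p)$ quasi-norm instead.
Keep $H_j$ and $Q_j$, and redefine
\[
G_j:=\omega_j^{-1}\Big(\sum_{\xi\in\cX_j}|\omega_\xi h_\xi\psi_\xi|^r\Big)^{1/r}.
\]
The three quantities to be compared are again, up to equivalence, $\|(\Phi_j*f)\|_Y$,
$\|(H_j)\|_Y$ and $\|(G_j)\|_Y$. The new quasi-norm is monotone and obeys the Cauchy-Schwarz
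inequality, and shifting $j$ by one is bounded on it. Since $c2^{-j\gamma}\le\omega_j\le c2^{j\gamma}$,
sequences of finite quasi-norm are tempered, and $A_J$ grows at most exponentially for tempered $h$.
So the proof of Theorem~\ref{thm:F} applies unchanged once \eqref{star} and the last two bounds in
\eqref{QG} are checked.

Take $0<t<\min\{p,q\}$ and $\sigma\ge\gamma+\kappa/t$. Multiplying \eqref{peetre} by
$\omega_j(x)^t$ and using \eqref{omega}, we get $\omega_jg_j^*\le c\cM_t(\omega_jg_j)$. Then
\eqref{star} follows from \eqref{FS} for $\mathsf F$, and from the boundedness of $\cM_t$ on
$L^p(\mu)$ for $\mathsf B$.

By \eqref{omega}, the ratio $\omega_\xi/\omega_j(x)$ and its reciprocal are at most
$cD_j(x,\xi)^\gamma$. Hence the first assertion of Lemma~\ref{lem:point}(a), with $m$ large, gives
$G_j\le cH_j^*$. We also have
\[
|h_\xi\psi_\xi(x)|\le cD_j(x,\xi)^{\gamma}G_j(x),\qquad
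|h_\xi\psi_\xi(x)|\le cD_j(x,\xi)^{-\gamma-4}H_j^*(x).
\]
Taking the geometric mean and summing by \eqref{sum} gives $|Q_j|^2\le c\,G_jH_j^*$.
\end{proof}

\section{Appendix}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:peetre}]
Write $n:=2^j$ and $g:=g_j$. We claim that the supremum defining $g^*(x)$ is nearly attained on a
whole ball $E=B(z,\delta/n)$, where $\delta\in(0,1]$ depends only on $\alpha,\beta,\sigma$:
\begin{equation}\label{peak}
g^*(x)\le c\,|g(y)|\,D_j(x,y)^{-\sigma},\qquad y\in E .
\end{equation}
If $g$ is a step function, choose a point where at least half the supremum is attained, and let
$z$ be the knot whose interval contains that point. Then \eqref{peak} follows from \eqref{cells}.

Suppose $g\in\Pi_n$ and $x=\cos\theta$. Put
\[
J(u):=\frac1n\sum_{k=0}^{n-1}e^{k(iu-1/n)}=\frac{1-e^{inu-1}}{n(1-e^{iu-1/n})},\qquad
R(u):=g(\cos(\theta+u))\,J(u)^\sigma .
\]
The numerator of the fraction has modulus between $1-e^{-1}$ and $1+e^{-1}$, while
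$|1-e^{iu-1/n}|^2=(1-e^{-1/n})^2+4e^{-1/n}\sin^2(u/2)$. Hence
\[
|J(u)|\sim(1+n|u|)^{-1},\qquad|u|\le\pi .
\]
For $y=\cos(\theta+u)$ we have $d(x,y)\le|u|$, with equality when $\theta+u\in[0,\pi]$.
Since $R$ is $2\pi$-periodic, it follows that
\[
|R(u)|\le c\,|g(y)|\,D_j(x,y)^{-\sigma}\quad(u\in\R),\qquad g^*(x)\le c\max|R| .
\]
Now $R$ is a trigonometric polynomial of degree at most $(\sigma+1)n$, so Bernstein's inequality
gives $\max|R'|\le(\sigma+1)n\max|R|$. Let $|R|$ be maximal at $u_0$, and put
$\delta:=1/(2\sigma+2)$. Then $|R(u)|\ge\frac12\max|R|$ for $|u-u_0|\le\delta/n$. The corresponding
points $y$ fill the ball $B(z,\delta/n)$ with $z=\cos(\theta+u_0)$. This proves \eqref{peak}.

The ball $B:=B(x,D_j(x,z)/n)$ contains $E$ and lies in $B(z,2D_j(x,z)/n)$. By \eqref{doubling},
$\mu(B)/\mu(E)\le cD_j(x,y)^\kappa$ for $y\in E$. Multiply this by the $t$th power of
\eqref{peak} and integrate over $E$ to obtain \eqref{peetre}.
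\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
The case $j=0$ is trivial. Let $j\ge1$, put $n:=2^j$, and abbreviate $D_x:=D_j(x,\cdot)$.
Lemma~\ref{lem:peetre}, with $t=2$ and $\sigma\ge m+\kappa/2$, gives
\begin{equation}\label{L2inf}
V_j(x)^{1/2}|g(x)|\le c\|D_x^{-m}g\|_2,\qquad g\in\Pi_n .
\end{equation}

\emph{Step 1: the energy inequality.}
For a polynomial $g=\sum a_k\PP_k$ and $t\ge0$, put $U_tg:=\sum a_k\cos(\lambda_kt)\PP_k$.
We show that
\begin{equation}\label{wave}
\|D_x^{-m}U_tg\|_2\le(1+nt)^m\|D_x^{-m}g\|_2 .
\end{equation}
We may assume that $g$ is real. By \eqref{ode}, the functions $e_k(\theta):=\PP_k(\cos\theta)$
satisfy $(\varrho e_k')'=-\lambda_k^2\varrho e_k$. So the finite sums
\[
u(t,\theta):=\sum_{k\ge0}a_k\cos(\lambda_kt)e_k(\theta),\qquad
v(t,\theta):=\sum_{k\ge1}a_k\frac{\sin(\lambda_kt)}{\lambda_k}e_k'(\theta)
\]
satisfy $v_t=u_\theta$ and $\varrho u_t=(\varrho v)_\theta$. Therefore
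$\varrho\,(u^2+v^2)_t=2(\varrho uv)_\theta$.

The weight $\Omega(t,\theta):=(D_x(\cos\theta)+nt)^{-2m}$ is Lipschitz, and
$\Omega_t=-|\Omega_\theta|$ for $\theta\ne\arccos x$. Since $\varrho(0)=\varrho(\pi)=0$,
integration by parts gives
\[
\frac{d}{dt}\int_0^\pi\Omega\,(u^2+v^2)\varrho\,d\theta
=\int_0^\pi\big[\Omega_t(u^2+v^2)-2\Omega_\theta\,uv\big]\varrho\,d\theta\le0 .
\]
At $t=0$ the integral on the left equals $\|D_x^{-m}g\|_2^2$. As
$\Omega\ge(1+nt)^{-2m}D_x^{-2m}$, we obtain \eqref{wave}.

\emph{Step 2: superposition.}
Let $\varepsilon:=(\alpha+\beta+1)/(2n)$ and
$F(\tau):=\ha\big(2\sqrt{\tau^2+\varepsilon^2}-2\varepsilon\big)$, so that
$F(\lambda_k/n)=\ha(k/2^{j-1})$. The function $F$ is even and supported in
$1/4\le|\tau|\le1+\varepsilon$, and each of its derivatives is bounded uniformly in $n$.
By Fourier inversion,
\[
F(\tau)=\int_0^\infty\widehat F(t)\cos(t\tau)\,dt,\qquad|\widehat F(t)|\le c(1+t)^{-m-2}.
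\]
Hence $\Phi_j*g=\int_0^\infty\widehat F(t)\,U_{t/n}g\,dt$ for every polynomial $g$.
Since $\Phi_j*g\in\Pi_n$, \eqref{L2inf} and \eqref{wave} give
\[
V_j(x)^{1/2}|\Phi_j*g(x)|\le c\|D_x^{-m}\,\Phi_j*g\|_2\le c\|D_x^{-m}g\|_2 .
\]
Polynomials are dense in $L^2(\mu)$, so by duality
$\|D_x^m\Phi_j(x,\cdot)\|_2\le cV_j(x)^{-1/2}$.

Finally, apply \eqref{L2inf} to the polynomial $\Phi_j(x,\cdot)$ at the point $y$, and use
$D_y^{-1}\le D_x/D_j(x,y)$:
\[
V_j(y)^{1/2}|\Phi_j(x,y)|\le c\|D_y^{-m}\Phi_j(x,\cdot)\|_2
\le c\,D_j(x,y)^{-m}V_j(x)^{-1/2}.
\]
By \eqref{DV}, this is \eqref{loc} with $m-\kappa/2$ in place of $m$. Since $m$ is arbitrary, the
proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, Finite propagation speed, kernel estimates for
functions of the Laplace operator, and the geometry of complete Riemannian manifolds,
J. Differential Geom. 17 (1982), 15--53.

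\bibitem{CKP} T. Coulhon, G. Kerkyacharian and P. Petrushev, Heat kernel generated frames in the
setting of Dirichlet spaces, J. Fourier Anal. Appl. 18 (2012), 995--1066; arXiv:1206.0463.

\bibitem{Dai} F. Dai, Multivariate polynomial inequalities with respect to doubling weights and
$A_\infty$ weights, J. Funct. Anal. 235 (2006), 137--170.

\bibitem{FS} C. Fefferman and E. M. Stein, Some maximal inequalities,
Amer. J. Math. 93 (1971), 107--115.

\bibitem{FM} F. Filbir and H. N. Mhaskar, A quadrature formula for diffusion polynomials
corresponding to a generalized heat kernel, J. Fourier Anal. Appl. 16 (2010), 629--657.

\bibitem{FJ1} M. Frazier and B. Jawerth, Decomposition of Besov spaces,
Indiana Univ. Math. J. 34 (1985), 777--799.

\bibitem{FJ2} M. Frazier and B. Jawerth, A discrete transform and decompositions of distribution
spaces, J. Funct. Anal. 93 (1990), 34--170.

\bibitem{IPX} K. Ivanov, P. Petrushev and Y. Xu, Decomposition of spaces of distributions induced
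by tensor product bases, J. Funct. Anal. 263 (2012), 1147--1197; arXiv:0902.2601.

\bibitem{KP} G. Kerkyacharian and P. Petrushev, Heat kernel based decomposition of spaces of
distributions in the framework of Dirichlet spaces, Trans. Amer. Math. Soc. 367 (2015), 121--189;
arXiv:1210.6237.

\bibitem{KPX} G. Kyriazis, P. Petrushev and Y. Xu, Jacobi decomposition of weighted
Triebel-Lizorkin and Besov spaces, Studia Math. 186 (2008), 161--202. Theorem numbers refer to
arXiv:math/0610624.

\bibitem{KPX2} G. Kyriazis, P. Petrushev and Y. Xu, Decomposition of weighted Triebel-Lizorkin and
Besov spaces on the ball, Proc. London Math. Soc. 97 (2008), 477--513; arXiv:math/0703403.

\bibitem{MT1} G. Mastroianni and V. Totik, Weighted polynomial inequalities with doubling and
$A_\infty$ weights, Constr. Approx. 16 (2000), 37--71.

\bibitem{MT2} G. Mastroianni and V. Totik, Uniform spacing of zeros of orthogonal polynomials,
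Constr. Approx. 32 (2010), 181--192.

\bibitem{N} P. Nevai, Orthogonal Polynomials, Mem. Amer. Math. Soc. 18 (1979), no. 213.

\bibitem{Pee} J. Peetre, On spaces of Triebel-Lizorkin type, Ark. Mat. 13 (1975), 123--130.

\bibitem{PX} P. Petrushev and Y. Xu, Localized polynomial frames on the interval with Jacobi
weights, J. Fourier Anal. Appl. 11 (2005), 557--575; arXiv:math/0508581.

\bibitem{Ry} V. S. Rychkov, On a theorem of Bui, Paluszy\'nski, and Taibleson,
Proc. Steklov Inst. Math. 227 (1999), 280--292.

\bibitem{Sz} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., Amer. Math. Soc. Colloq. Publ. 23,
Providence, RI, 1975.

\end{thebibliography}

\end{document}
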